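\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Global solutions for Boussinesq-Peregrine and Green-Naghdi]{Global solutions for the two-dimensional Boussinesq-Peregrine and Green-Naghdi systems over a flat bottom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Boussinesq-Peregrine and Green-Naghdi systems are the standard dispersive models for shallow water waves. In two horizontal dimensions their solutions were known to exist on times of order $1/\eps$, where $\eps$ is the amplitude parameter. We prove that, over a flat bottom, smooth localized irrotational solutions of both systems are global when $\eps\ll\mu^{\frac34+}$, where $\mu$ is the shallowness parameter. This covers small data at fixed $\mu$, and also data of any fixed size in the Boussinesq regime $\eps=O(\mu)$, $\mu\ll1$. We then show that these solutions scatter and stay close to the linear dispersive flow for all times. For a flat bottom, this answers questions of Duch\^ene and Israwi. The proof uses no conservation law. It rests on a decay estimate at the rate $1/t$, in time average, which requires only one angular derivative and slightly more than half a spatial weight.
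\end{abstract}
\maketitle

\section{Introduction}
We consider two models for long gravity waves on a layer of ideal fluid, with $x\in\R^2$ and a flat bottom. The first one is Peregrine's system \cite{Per}, also called the classical Boussinesq or Amick-Schonbek system:
\begin{equation}\label{BP}
\left\{\begin{array}{l}
\zeta_t+\nabla\cdot(hu)=0,\\[1mm]
u_t+\nabla\zeta+\eps\,u\cdot\nabla u=\frac{\mu}{3}\nabla\nabla\cdot u_t .
\end{array}\right.
\end{equation}
The second one is its fully nonlinear counterpart, the Green-Naghdi system \cite{GN}:
\begin{equation}\label{GN}
\left\{\begin{array}{l}
\zeta_t+\nabla\cdot(hu)=0,\\[1mm]
u_t+\nabla\zeta+\eps\,u\cdot\nabla u=\frac{\mu}{3h}\nabla\Bigl(h^3\bigl(\nabla\cdot u_t+\eps\,u\cdot\nabla\nabla\cdot u-\eps(\nabla\cdot u)^2\bigr)\Bigr).
\end{array}\right.
\end{equation}
Here $\zeta$ is the surface elevation, $h=1+\eps\zeta$ the depth, and $u\in\R^2$ the vertically averaged velocity. The parameters $\eps$ and $\mu$ measure amplitude and shallowness (see \cite{Lan}). For $\eps=0$ both systems reduce to
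\begin{equation}\label{lin}
\zeta_t+\nabla\cdot u=0,\qquad u_t+\nabla\zeta=\tfrac{\mu}{3}\nabla\nabla\cdot u_t .
\end{equation}

In one dimension, global existence for \eqref{BP} goes back to Schonbek \cite{Sch} and Amick \cite{Ami}. Molinet, Talhouk and Zaiter \cite{MTZ} lowered the required regularity, and Molinet and Talhouk \cite{MT} allowed small bottom variations. All these works rely on an entropy estimate. In two dimensions the same computation gives, for $\eps=1$ and $\mu=3$,
$$
\frac{d}{dt}\int_{\R^2}\Bigl(h\ln h-h+1+\frac{|u|^2+(\nabla\cdot u)^2}{2}\Bigr)=\frac12\int_{\R^2}|u|^2\,\nabla\cdot u ,
$$
which yields no global bound, even for small data. System \eqref{GN} has a conserved energy, but this energy is far weaker than the norms needed by the local theory.

The two-dimensional theory has thus remained on the time scale $1/\eps$. This scale was reached by Saut, Wang and Xu \cite{SX,SWX} and by Burtea \cite{Bur} for Boussinesq systems, by Alvarez-Samaniego and Lannes \cite{AL} for \eqref{GN}, and by Duch\^ene and Israwi \cite{DI} for both models. More is known for some other members of the $abcd$ family. Tesfahun and Selberg \cite{TS} reach the time $\eps^{-\frac32+}$, when $\eps\sim\mu$, for a system with strong surface tension. For the Hamiltonian systems whose energy controls the $H^1$ norm, Kwak and Mu\~noz \cite{KM} prove global existence for small data, and local decay of radial solutions in a range of parameters. Numerical experiments on \eqref{BP} can be found in \cite{KS}.

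In \cite[Section 1]{DI} it is asked whether the Green-Naghdi system is globally well-posed for small $\eps$, and it is predicted that irrotational flows are asymptotically described by the linear system. We answer both points for a flat bottom, for \eqref{GN} as well as for \eqref{BP}. We know of no earlier global existence theorem for smooth solutions of either system in two dimensions.

\subsection{Statement of the main results}
\begin{definition}
Given $U=(\zeta,u)$ with $h>0$, set
$$
v=u-\tfrac\mu3\nabla\nabla\cdot u\ \text{ for \eqref{BP}},\qquad v=u-\tfrac{\mu}{3h}\nabla(h^3\nabla\cdot u)\ \text{ for \eqref{GN}}.
$$
We call $U$ irrotational if $\curl v=0$.
\end{definition}
This is the condition inherited from the irrotational water waves problem (see \cite{DI}). For \eqref{BP} it means $\curl u=0$. For both systems it holds when $u=0$.

From now on we fix $0<\sigma\le\frac14$ and set $\theta=\frac12+\sigma$. With $\Omega=x_1\partial_2-x_2\partial_1$ and $\la x\ra=(1+|x|^2)^{1/2}$, we define
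$$
|U|_{Z^s}=\sum_{|\alpha|\le s}\Bigl(|\la x\ra^{\theta}\partial^\alpha U|_{L^2}+|\la x\ra^{\theta}\partial^\alpha\Omega U|_{L^2}\Bigr).
$$

\begin{theorem}\label{main}
There exist $s\in\N$ and $\delta_0,C>0$, depending only on $\sigma$, such that the following holds for each of the systems \eqref{BP} and \eqref{GN}. Let $\eps>0$ and $0<\mu\le3$, and let $U_0=(\zeta_0,u_0)$ be irrotational data in the Schwartz class with
\begin{equation}\label{small}
\delta:=\eps\,\mu^{-\frac34-\frac\sigma2}\,|U_0|_{Z^s}\le\delta_0 .
\end{equation}
Then the Cauchy problem has a unique solution $U=(\zeta,u)\in C(\R_+;H^\infty(\R^2))$. It satisfies $h\ge\frac12$ and
\begin{equation}\label{decay}
\sup_{t\ge0}\ \eps|U(t)|_{L^\infty}+\sup_{T>0}\ \eps\int_T^{2T}|\nabla U(t)|_{L^\infty}\,dt\le C\delta .
\end{equation}
\end{theorem}

\begin{theorem}\label{asympt}
In the setting of Theorem \ref{main}, let $U^{\rm lin}$ be the solution of \eqref{lin} with data $U_0$. Then
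\begin{equation}\label{close}
\sup_{t\ge0}|U(t)-U^{\rm lin}(t)|_{L^2}\le C\,\eps\,\mu^{-\frac34-\sigma}\,|U_0|_{Z^s}^2 .
\end{equation}
Moreover, \eqref{lin} has a solution $U^+\in C(\R_+;H^3)$ such that $|U(t)-U^+(t)|_{L^2}\to0$ as $t\to+\infty$.
\end{theorem}

\begin{remark}
Take $\sigma<\frac14$. In the Boussinesq regime $\eps=O(\mu)$, condition \eqref{small} holds on any bounded set of data once $\mu$ is small, and the right-hand side of \eqref{close} is $O(\mu^{\frac14-\sigma})$. So nonlinear effects never reach order one. This is in contrast with dimension one, where they do so at times of order $1/\eps$.
\end{remark}

\begin{remark}
Uneven bottoms, rotational flows and large data at fixed $\eps,\mu$ are not covered. The index $s$ given by the proof is large, and we do not claim that the exponent $\frac34$ is optimal.
\end{remark}

The closest earlier result is the theorem of X.~Wang \cite{Wang} on small global solutions of the full water waves system over a flat bottom. The two problems share the same difficulty at low frequencies, where quadratic interactions become resonant to third order (see also \cite{GP} for ion waves in three dimensions). Our argument is different and does not prove pointwise decay at the sharp rate. We show that a free wave issued from a disc of radius $R$ decays like $R^{\frac12+}/t$ in time average. The forcing produced at times $t\sim R$ is essentially located in such a disc. It is therefore enough to gain a little more than $R^{-1/2}$ on it, and this leaves room to absorb the low frequencies.

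Several ingredients come from earlier work. The use of spherical averages follows Tao \cite{Tao} and Guo, Lee, Nakanishi and Wang \cite{GLNW}. Proposition \ref{kss} is an estimate of Keel-Smith-Sogge type \cite{KSS}. The time averaging in Lemma \ref{quad} is a version of Shatah's normal form \cite{Sha}, close to the modulation decompositions used for KP-II \cite{HHK}. The unknown $v$ is taken from \cite{DI}, and the first order form \eqref{first} of \eqref{GN} is well known (see e.g.\ \cite{Duc}).

Section 2 contains the notations and the linear and bilinear estimates, whose proofs are postponed to the Appendix. In Section 3 we derive weighted energy estimates and put both systems in a common dispersive form. Theorem \ref{main} is proved in Section 4, and Theorem \ref{asympt} in Section 5.

\section{Notations and preliminaries}
\subsection{Notations and function spaces}
Norms in $x$ are written $|\cdot|$, with $|\cdot|_p=|\cdot|_{L^p(\R^2)}$, and space-time norms are written $\|\cdot\|$. Polar coordinates are denoted by $(\rho,\omega)$, so that $\Omega=\partial_\omega$.

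Let $\eta$ be smooth, even, nonincreasing on $\R_+$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $N\in2^{\Z}$ we set $P_{\le N}=\eta(|D|/N)$, $P_N=P_{\le N}-P_{\le N/2}$ and $P_{>N}=1-P_{\le N}$. We say that $f$ has \emph{frequencies below $N$} if $\hat f$ is supported in $\{|\xi|\le2N\}$. The letters $R,T$ denote dyadic numbers $\ge1$. We set $I_1=[0,2]$ and $\chi_1=\eta$, and for $T\ge2$
$$
I_T=[T/2,2T],\qquad \chi_T(t)=\eta(t/T)-\eta(2t/T).
$$
Thus $(\chi_T)$ is a partition of unity on $\R_+$ subordinate to $(I_T)$.

A \emph{weight} is a locally Lipschitz function $\varpi\ge1$, of at most polynomial growth, such that $|\nabla\varpi|\le\lambda\varpi$ for some $\lambda\le\frac12$. We write $|f|_{j,\varpi}=\sum_{|\alpha|\le j}|\varpi\partial^\alpha f|_2$. The main example is $\varpi_R=\la x/R\ra^\theta$, with $\lambda=\frac1{2R}$. We use the norms
$$
|f|_{X_R^j}=|f|_{j,\varpi_R}+|\Omega f|_{j,\varpi_R},\qquad X_R=X_R^0,\qquad |f|_X=|f|_2+|\Omega f|_2,
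$$
$$
|f|_{Y_0}=\sup_{\rho>0}|f(\rho,\cdot)|_{L^2(S^1)},\qquad |f|_Y=|f|_{Y_0}+|\Omega f|_{Y_0}.
$$
A \emph{multiplier of order $i$} is an operator $m(D)$ with $m\in C^\infty(\R^2)$ and $|\partial^\alpha m|\lesssim\la\xi\ra^{i-|\alpha|}$ for all $\alpha$.

\subsection{Some preliminary estimates}
Since $H^1(S^1)$ is an algebra, and by the Sobolev inequality on $S^1$,
\begin{equation}\label{alg}
|fg|_Y\lesssim|f|_Y|g|_Y,\qquad |fg|_{X_R}\lesssim|f|_Y|g|_{X_R},\qquad |f|_\infty^2\lesssim|f|_{Y_0}|f|_Y .
\end{equation}
A weight is comparable to a constant on each unit square. Summing Moser's inequality over these squares, we get
\begin{equation}\label{moser}
|\varpi\,\partial^\alpha f\,\partial^\beta g|_2\lesssim|f|_\infty|g|_{j,\varpi}+|g|_\infty|f|_{j,\varpi},\qquad|\alpha|+|\beta|\le j .
\end{equation}
In particular $X_R^j$ is an algebra for $j\ge2$, uniformly in $R$.

As $\theta<1$, the functions $\varpi_R^{\pm2}$ belong to the Muckenhoupt class $A_2$, uniformly in $R$. Hence the Riesz transforms, the multipliers of order $0$ and the operators $P_N$, $P_{\le N}$ are uniformly bounded on $L^2(\varpi_R^{\pm2}dx)$ \cite[Chapter V]{Ste}. Their commutators with $\Omega$ are of the same type, so they are also bounded on $X_R^j$.

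By Minkowski's inequality, convolution with $G$ is bounded on $Y$ when $|G|+|\Omega G|$ has a radial integrable majorant. Let $f$ have frequencies below $N$, let $m$ be of order at most $2$, and let $E=X_R$ or $E=Y$. The kernel $G$ of $m(D)P_{\le2N}$ satisfies $|G|+|\Omega G|\lesssim\la N\ra^CN^2\la Nx\ra^{-3}$, with an extra factor $N$ if $m(0)=0$. Together with Bernstein's inequality, this gives
\begin{equation}\label{mult}
\begin{gathered}
|f|_Y\lesssim N|f|_X,\qquad |m(D)f|_E\lesssim\la N\ra^C|f|_E,\\
|m(D)f|_E\lesssim N\la N\ra^C|f|_E\quad\text{if }m(0)=0 .
\end{gathered}
\end{equation}

\begin{proposition}\label{bil}
Let $N,N_1,N_2\ge1/R$, let $P=P_N$ or $P=P_{\le N}$, and let $g$ have frequencies below $N_2$. Then
$$
|P(fg)|_{X_R}\lesssim\min(N,N_1,N_2)^{\frac12}\Bigl(\bigl||x|^{-\frac12}f\bigr|_X+N_1^{-\frac12}|f|_Y\Bigr)|g|_{X_R}.
$$
\end{proposition}

For $\mu=3$ the dispersion relation of \eqref{lin} is $\Lambda(|\xi|)$, where
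$$
\Lambda(r)=r\la r\ra^{-1},\qquad\Lambda'(r)=\la r\ra^{-3},\qquad\Lambda''(r)=-3r\la r\ra^{-5}.
$$
We also write $\Lambda$ for $\Lambda(|D|)$. If $\xi=\xi_1+\xi_2$ and the three vectors have length at most $2K$, with $K\ge1$, then for all choices of signs
\begin{equation}\label{res}
\bigl|\Lambda(|\xi|)\pm\Lambda(|\xi_1|)\pm\Lambda(|\xi_2|)\bigr|\ge\frac{|\xi||\xi_1||\xi_2|}{250K^3}.
\end{equation}
Indeed, order the three lengths as $r_1\le r_2\le r_3$, so that $r_3\le r:=r_1+r_2$. The left-hand side is at least
$\Lambda(r_1)+\Lambda(r_2)-\Lambda(r)\ge r_1(\la r_1\ra^{-1}-\la r\ra^{-1})\ge\frac12r_1r_2r_3\la r\ra^{-3}$.

\begin{proposition}\label{kss}
Let $I$ be an interval of length at most $4T$, and let $g$ have frequencies below $N$. Then
$$
\bigl\||x|^{-\frac12}e^{\pm it\Lambda}g\bigr\|_{L^2(I;L^2)}+N^{-\frac12}\|e^{\pm it\Lambda}g\|_{L^2(I;Y_0)}\lesssim\la N\ra^2\log(2T)\,|g|_2 .
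$$
\end{proposition}

The next estimate is the key linear fact. It loses no angular derivative and no logarithm of $T$.
\begin{proposition}\label{disp}
For all $N$, $R$ and $T$,
$$
\|e^{\pm it\Lambda}P_Ng\|_{L^2(I_T;Y_0)}\lesssim\la N\ra^7N^{-\frac12}\Bigl(\frac RT\Bigr)^{\frac12}\log(2R)\,|\varpi_Rg|_2 .
$$
\end{proposition}

We will apply these results to the unitary group generated by
$$
L(V_1,V_2)=-\la D\ra^{-1}(\nabla\cdot V_2,\nabla V_1),\qquad (V_1,V_2):\R^2\to\R\times\R^2 .
$$
It will act only on pairs with $\curl V_2=0$. On such pairs $e^{tL}=\cos(t\Lambda)+\sin(t\Lambda)\Lambda^{-1}L$, and $\Lambda^{-1}L$ is a matrix of Riesz transforms. Thus Propositions \ref{kss} and \ref{disp} hold for $e^{tL}$. Since $\Omega$ commutes with $\Lambda$, they also hold with $X$, $Y$, $X_R$ in place of $L^2$, $Y_0$, $L^2(\varpi_R^2dx)$. Finally,
\begin{equation}\label{group}
|e^{tL}g|_{X_R}\lesssim\la t/R\ra|g|_{X_R},\qquad |e^{tL}g|_Y\lesssim(\la N\ra\la t\ra)^C|g|_Y ,
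\end{equation}
where in the second inequality $g$ has frequencies below $N$. The first inequality follows from $|\Lambda'|\le1$, by interpolation between the weights $1$ and $\la x/R\ra$. The second one follows by estimating the kernel, because the derivatives of order $j$ of the symbol of $e^{tL}$ are $O(\la t\ra^j)$.

\section{Local existence and energy estimates}
\subsection{Scaling and local existence}\label{scal}
Let $\ell=(3/\mu)^{1/2}\ge1$. The function $\eps U(t/\ell,x/\ell)$ solves the same system with $\eps=1$ and $\mu=3$. The $Z^s$ norm of its initial value is at most $\eps\ell^{1+\theta}|U_0|_{Z^s}\sim\delta$, and \eqref{decay} is invariant under this change of variables. We may therefore assume that
$$
\eps=1,\qquad\mu=3,\qquad|U_0|_{Z^s}\lesssim\delta .
$$

We use the following result \cite[Theorems 1 and 3]{DI}. If $j\ge4$, $(\zeta_0,u_0,\nabla\cdot u_0)\in H^j$ and $\inf h(0,\cdot)>0$, then \eqref{BP} and \eqref{GN} have a unique solution with $(\zeta,u,\nabla\cdot u)\in C([0,t_0];H^j)$. The time $t_0>0$ is bounded below in terms of the norm of the data and of $\inf h(0,\cdot)$.

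\subsection{Weighted energy estimates}
Set $d=\nabla\cdot u$ and $D_t=\partial_t+u\cdot\nabla$. For \eqref{GN} we introduce $w=-hd$ and $p=h^2D_tw$. The system then reads
\begin{equation}\label{first}
D_t\zeta+hd=0,\quad D_tu+\nabla\zeta+h^{-1}\nabla p=0,\quad D_tw=h^{-2}p,\quad d+h^{-1}w=0 .
\end{equation}
Taking the divergence of the second equation and using $D_td=d^2-h^{-3}p$, we find
\begin{equation}\label{pGN}
\mathcal Ep=\Delta\zeta+d^2+\tr\bigl((\nabla u)^2\bigr),\qquad\mathcal E:=h^{-3}-\nabla\cdot(h^{-1}\nabla\,\cdot\,).
\end{equation}
For \eqref{BP} we set $w=-d$ and $p=w_t$, so that
\begin{equation}\label{pBP}
D_t\zeta+hd=0,\quad D_tu+\nabla\zeta+\nabla p=0,\quad(1-\Delta)p=\nabla\cdot(\nabla\zeta+u\cdot\nabla u).
\end{equation}

We need two elliptic estimates, for $|\zeta|_\infty\le\frac12$ and $g\in H^\infty$. The maximum principle and interior regularity give
\begin{equation}\label{ell1}
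|g|_{W^{j,\infty}}\lesssim|\mathcal Eg|_{W^{j,\infty}}\qquad\text{if }|\zeta|_{W^{j+1,\infty}}\le1 .
\end{equation}
Next, if $\mathcal Eg=g_0+\nabla\cdot g_1$ and $|g|_{1,\varpi}<\infty$, then
\begin{equation}\label{ell2}
|g|_{1,\varpi}\lesssim|\varpi g_0|_2+|\varpi g_1|_2 .
\end{equation}
To see this, multiply by $\varpi^2g$ and use $2\lambda h^{-1}|g||\nabla g|\le\frac34(h^{-3}g^2+h^{-1}|\nabla g|^2)$.

Let $n\ge11$ be an integer to be fixed later, and set
$$
k=n+2,\qquad\Gamma(t)=|\nabla U(t)|_{W^{k,\infty}} .
$$
It is essential below that $\Gamma$ involves only derivatives of $U$. We let $\tilde\Omega=\Omega$ on scalars and $\tilde\Omega u=\Omega u-(-u_2,u_1)$ on vector fields.

\begin{proposition}\label{energy}
Let $U\in C([0,t_*];H^\infty)$ be a solution with Schwartz data such that
\begin{equation}\label{half}
\sup_{[0,t_*]}|U(t)|_{W^{k+1,\infty}}\le\tfrac12 .
\end{equation}
Then $U$ is bounded in the Schwartz class on $[0,t_*]$. For every weight $\varpi$ and every $j\ge1$, both quantities $E=|(\zeta,u,w)|_{j,\varpi}$ and $E=|\tilde\Omega(\zeta,u,w)|_{n,\varpi}$ satisfy
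\begin{equation}\label{gron}
E(t)\le C\,E(0)\exp\Bigl(C\lambda t+C\int_0^t\Gamma\Bigr),
\end{equation}
where $C$ depends only on $j$ and $n$.
\end{proposition}
\begin{proof}
We begin with \eqref{GN}. By \eqref{pGN} and \eqref{ell1},
\begin{equation}\label{pinf}
|(w,p)|_{W^{n+1,\infty}}\lesssim\Gamma .
\end{equation}
Suppose that $(\zeta',u',w',p')$ solves
$$
\begin{array}{ll}
D_t\zeta'+h\nabla\cdot u'=r_1,\qquad& D_tu'+\nabla\zeta'+h^{-1}\nabla p'=r_2,\\
D_tw'-h^{-2}p'=r_3,&\nabla\cdot u'+h^{-1}w'=r_4 .
\end{array}
$$
Then $e=\frac12(\zeta'^2+h|u'|^2+hw'^2)$ satisfies
\begin{multline}\label{id}
e_t+\nabla\cdot\bigl(eu+(h\zeta'+p')u'\bigr)\\
=\tfrac12d\,\zeta'^2+\zeta'u'\cdot\nabla\zeta+\zeta'r_1+hu'\cdot r_2+hw'r_3+p'r_4 .
\end{multline}

\noindent$\bullet$ {\it Space derivatives.} Assume first that $\varpi$ is bounded. Apply $\partial^\alpha$ to \eqref{pGN} for $|\alpha|\le j-1$. By \eqref{ell2}, \eqref{moser}, \eqref{pinf} and induction on $j$, we get $|p|_{j,\varpi}\lesssim|U|_{j,\varpi}$.

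Now take $(\zeta',u',w',p')=\partial^\alpha(\zeta,u,w,p)$ with $|\alpha|\le j$. Up to signs, the $r_i$ are sums of the commutators
$$
[\partial^\alpha,u\cdot\nabla](\zeta,u,w),\quad[\partial^\alpha,h]d,\quad[\partial^\alpha,h^{-1}](\nabla p,w),\quad[\partial^\alpha,h^{-2}]p .
$$
By \eqref{moser} and \eqref{pinf}, $|\varpi r_i|_2\lesssim\Gamma E$. We multiply \eqref{id} by $\varpi^2$, integrate and sum over $\alpha$. The flux contributes $O(\lambda E^2)$ and the right-hand side contributes $O(\Gamma E^2)$. Gronwall's lemma gives \eqref{gron}.

Taking $\varpi=\min(\la x/i\ra^i,A)$ with $i\ge1$ and letting $A\to\infty$, we see that $U$ and $p$ remain in the Schwartz class. The computation is then valid for every weight.

\noindent$\bullet$ {\it Rotation.} The system is invariant under rotations, so $\tilde\Omega(\zeta,u,w,p)$ solves the linearizations of \eqref{first} and \eqref{pGN}. From the latter, \eqref{ell2} and the Leibniz rule, we get $|\Omega p|_{n,\varpi}\lesssim|\tilde\Omega U|_{n,\varpi}$.

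Take $(\zeta',u',w',p')=\partial^\alpha\tilde\Omega(\zeta,u,w,p)$ with $|\alpha|\le n$. Each term of each $r_i$ is a derivative of order at most $n$ of $\tilde\Omega(\zeta,u,w,p)$, multiplied by a coefficient. This coefficient has as a factor a derivative of order at most $n+1$ of $\nabla U$, $w$ or $p$, and is therefore $O(\Gamma)$. We conclude as before.

\noindent$\bullet$ {\it System \eqref{BP}.} The differentiated equations are now
$$
D_t\zeta'+h\nabla\cdot u'=r_1,\quad D_tu'+\nabla\zeta'+\nabla p'=r_2,\quad w'_t=p',\quad\nabla\cdot u'+w'=0 .
$$
With $e=\frac12(h^{-1}\zeta'^2+|u'|^2+w'^2)$, identity \eqref{id} is replaced by
$$
e_t+\nabla\cdot\bigl((e-\tfrac12w'^2)u+(\zeta'+p')u'\bigr)=d\,(h^{-1}\zeta'^2+\tfrac12|u'|^2)+h^{-1}\zeta'r_1+u'\cdot r_2 .
$$
The terms $r_1,r_2$ do not involve $p$ and are bounded as above. The weighted bounds on $p$ and $\Omega p$ follow from \eqref{pBP} and from \eqref{ell2} with $h=1$.
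\end{proof}

The growth rate in \eqref{gron} involves only $\Gamma$, whatever $j$ is. By the usual persistence argument, the local solution is therefore smooth, and can be continued, as long as \eqref{half} holds.

\subsection{The dispersive formulation}
In both systems $v=u-\nabla d+q$, where
$$
q=0\ \text{ for \eqref{BP}},\qquad q=(1-h^2)\nabla d-3hd\,\nabla\zeta\ \text{ for \eqref{GN}}.
$$
For \eqref{GN} we have $v=u+h\nabla w+2w\nabla h$, and \eqref{first} gives
$$
D_tv+\sum_iv_i\nabla u_i=\nabla\bigl(-\zeta+\tfrac12|u|^2+\tfrac32w^2\bigr).
$$
For \eqref{BP} we have $v_t+u\cdot\nabla u+\nabla\zeta=0$. In both cases $\partial_t\curl v+\nabla\cdot(u\curl v)=0$. Hence the flow remains irrotational, and $v_t+\nabla(\zeta+B)=0$ with
$$
B=\tfrac12|u|^2\ \text{ for \eqref{BP}},\qquad B=u\cdot v-\tfrac12|u|^2-\tfrac32h^2d^2\ \text{ for \eqref{GN}}.
$$
We take as unknown $V=(V_1,V_2)=(\zeta,\la D\ra^{-1}v)$. Since $d=\la D\ra^{-2}\nabla\cdot(v-q)$ and $\curl v=0$,
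\begin{equation}\label{uV}
u=\la D\ra^{-1}V_2-\Pi q,\qquad\Pi=1+\nabla\la D\ra^{-2}\nabla\cdot\ ,
\end{equation}
and
\begin{equation}\label{eqV}
V_t=LV+\mathcal N,\qquad\mathcal N=\Bigl(\nabla\cdot(\la D\ra^{-2}q-\zeta u),\,-\la D\ra^{-1}\nabla B\Bigr).
\end{equation}

The functions $q$, $\zeta u$ and $B$ are sums of monomials of degree $2$, $3$ or $4$ in $U,\nabla U,\nabla^2U$. Keeping the quadratic monomials and replacing $u$ in them by $\la D\ra^{-1}V_2=u+\Pi q$, we write
$$
\mathcal N=Q(V,V)+\mathcal C .
$$
Here $Q$ is symmetric and bilinear, and the second components of $Q$ and $\mathcal C$ are gradients. Each component of $Q(f,g)$ is a finite sum of terms
\begin{equation}\label{Q}
m_0(D)\bigl(m_1(D)f\cdot m_2(D)g\bigr),\qquad m_0(0)=0,
\end{equation}
with $m_0$ of order $1$, and $m_1,m_2$ matrices of multipliers of order $2$.

\begin{lemma}\label{recover}
If $|V|_{H^{k+6}}$ is small enough, then for $0\le j\le k$
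\begin{equation}\label{UV}
|\nabla U|_{W^{j,\infty}}\lesssim\sum_NN\la N\ra^{j+3}|P_NV|_\infty,\qquad|U|_{W^{j+1,\infty}}\lesssim\sum_N\la N\ra^{j+4}|P_NV|_\infty .
\end{equation}
In particular $|U|_{W^{k+1,\infty}}\lesssim|V|_{H^{k+6}}$. Moreover, for $P=P_N$ or $P=P_{\le N}$,
\begin{equation}\label{cub}
|q|_2\lesssim|\zeta|_{W^{1,\infty}}|V|_{H^1},\qquad|P\mathcal C|_{X_R}\lesssim N\la N\ra^C|U|_{W^{6,\infty}}^2|U|_{X_R^4}.
\end{equation}
\end{lemma}
\begin{proof}
For \eqref{BP} we have $u=\la D\ra^{-1}V_2$, $q=0$ and $\mathcal C=0$, so all is clear.

For \eqref{GN}, the function $g=h^3d$ satisfies $\mathcal Eg=\nabla\cdot v$ and $u=v+h^{-1}\nabla g$. By \eqref{ell1}, $|u|_\infty\lesssim|v|_{W^{2,\infty}}$ and $|\nabla u|_{W^{j,\infty}}\lesssim|\nabla v|_{W^{j+2,\infty}}$. This proves \eqref{UV}. By \eqref{ell2}, $|d|_{H^1}\lesssim|v|_2$, which gives the bound on $q$.

Finally, $\mathcal C$ is a sum of terms $m_0(D)c$ with $m_0$ as in \eqref{Q}. Here $c$ is either a monomial of degree at least $3$, or a product of the form $\partial^\alpha\Pi q\,\partial^\beta U$ or $\partial^\alpha\Pi q\,\partial^\beta\Pi q$ with $|\alpha|,|\beta|\le2$. We conclude by the Leibniz rule, \eqref{mult} and the bounds
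$$
|\Pi q|_{X_R^2}\lesssim|U|_{W^{4,\infty}}|U|_{X_R^4},\qquad|\Pi q|_{W^{2,\infty}}\lesssim|q|_{W^{4,\infty}}\lesssim|U|^2_{W^{6,\infty}} .\qedhere
$$
\end{proof}

\section{A priori estimates and global existence}
Let $U$ be a smooth solution on $[0,t_*]$ satisfying \eqref{half}. Throughout this section, all time intervals are intersected with $[0,t_*]$. We define
\begin{align*}
\tn W&=\|W\|_{L^\infty L^2}+\sup_{N,T}N^{1-\sigma}T^{\frac12}\|P_NW\|_{L^2(I_T;Y)},\\
\tn W_k&=\tn W+\|W\|_{L^\infty H^{k+6}}+\sup_{N,T}N^{1-\sigma}\la N\ra^{k+5}T^{\frac12}\|P_NW\|_{L^2(I_T;L^\infty)} .
\end{align*}
Duhamel's formula reads
\begin{equation}\label{duh}
V=e^{tL}V(0)+\sum_RV^R,\qquad V^R(t)=\int_0^te^{(t-t')L}\chi_R(t')\,\mathcal N(t')\,dt' .
\end{equation}

\begin{proposition}\label{boot}
There exist integers $n$ and $s\ge k+15$, and numbers $\nu,\delta_*>0$, all depending only on $\sigma$, with the following property. If $\delta\le\delta_1\le\delta_*$ and $\tn V_k\le\delta_1$, then $\tn{V^R}_k\lesssim\delta_1^2R^{-\nu}$ for every $R$.
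\end{proposition}

The proof occupies the next four subsections. The parameters are chosen in this order: a small $\kappa\in(0,\frac16)$, then $n$ with $\kappa(n-11)\ge10$, then $s$, then $\delta_*$. We fix $R$, and let $K$ be the dyadic number with $R^\kappa\le K<2R^\kappa$. We write
$$
a\lessapprox b\qquad\text{if}\qquad a\lesssim R^{C\kappa}b,\ \text{ with $C$ depending only on $\sigma$.}
$$
Constants implied by $\lesssim$ may depend on $\sigma,\kappa,n,s$, but not on $R$, $t_*$ or $\delta_1$. The symbol $\lessapprox$ absorbs fixed powers of $K$ and of $\log(2R)$.

\subsection{High frequencies}
By \eqref{UV} and the hypothesis on $V$,
\begin{equation}\label{Gam}
\|\Gamma\|_{L^2(I_T)}\lesssim\delta_1T^{-\frac12}\sum_NN^\sigma\la N\ra^{-2}\lesssim\delta_1T^{-\frac12},\qquad\int_0^{2R}\Gamma\lesssim\delta_1\log(2R).
\end{equation}
We apply Proposition \ref{energy} with $\varpi=\varpi_R$. If $\delta_*$ is small, we obtain $|U|_{X_R^n}+|U|_{s-1,\varpi_R}\lesssim\delta_1R^\kappa$ on $[0,2R]$. Hence, on this interval,
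\begin{equation}\label{en}
|U|_{X_R^n}+|V|_{X_R^{n-2}}\lesssim\delta_1R^{3\kappa},\qquad|\mathcal N|_{X_R^{n-3}}+|\mathcal N|_{s-4,\varpi_R}\lesssim\delta_1^2R .
\end{equation}

If $W=e^{tL}\int_0^tF$, then Proposition \ref{disp} and Minkowski's inequality give
\begin{equation}\label{L1}
N^{1-\sigma}T^{\frac12}\|P_NW\|_{L^2(I_T;Y)}\lesssim\la N\ra^7N^{\frac12-\sigma}R^{\frac12}\log(2R)\,\|P_NF\|_{L^1X_R}.
\end{equation}
The same holds with $Y_0$ and $L^2(\varpi_R^2dx)$ in place of $Y$ and $X_R$. Taking $F=\chi_Re^{-tL}\mathcal N$ and using \eqref{group} and \eqref{en}, we find for $N\ge1$
\begin{align}
\|P_NV^R\|_{L^\infty L^2}+N^{1-\sigma}T^{\frac12}\|P_NV^R\|_{L^2(I_T;Y)}&\lesssim\delta_1^2R^3N^{11-n},\label{H1}\\
\|P_NV^R\|_{L^\infty L^2}+N^{1-\sigma}T^{\frac12}\|P_NV^R\|_{L^2(I_T;Y_0)}&\lesssim\delta_1^2R^3N^{12-s}.\label{H2}
\end{align}
Set $\mathcal R=Q(V,V)-Q(P_{\le K}V,P_{\le K}V)$, so that $|\mathcal R|_{X_R}\lesssim|V|_{X_R^4}|P_{>K}V|_{X_R^4}$. Since $K^{11-n}\le R^{-10}$, estimates \eqref{H1} and \eqref{en} imply
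\begin{equation}\label{neg}
\tn{P_{>K}V^R}+\sup_{[0,2R]}|\mathcal R|_{X_R}\lesssim\delta_1^2R^{-5}.
\end{equation}

\subsection{Bounds on the dyadic blocks}
Let $\mathcal D$ be the set of dyadic numbers in $[1/R,K]$. It has $O(\log(2R))$ elements. For $N\in\mathcal D$ we set $\Delta_N=P_N$ if $N>1/R$, and $\Delta_{1/R}=P_{\le1/R}$. We also set
$$
V_{(N)}=\Delta_NV,\qquad f_N=e^{-tL}V_{(N)},\qquad J=I_{R/2}\cup I_R\quad(I_{1/2}=\emptyset).
$$
Then $\sum_{\mathcal D}\Delta_N=P_{\le K}$, and
\begin{equation}\label{dec}
e^{tL}\partial_tf_N=\Delta_N\mathcal N=\sum_{N_1,N_2\in\mathcal D}\Delta_NQ(V_{(N_1)},V_{(N_2)})+\Delta_N(\mathcal C+\mathcal R).
\end{equation}
By symmetry we always assume $N_1\le N_2$. A nonzero term then has $N\le8N_2$.

If $f,g$ have frequencies below $K$, then \eqref{Q}, \eqref{alg} and \eqref{mult} give
\begin{equation}\label{Q1}
|\Delta_NQ(f,g)|_{X_R}\lessapprox N|f|_{X_R}|g|_Y,\qquad|\Delta_NQ(f,g)|_Y\lessapprox|f|_Y|g|_Y .
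\end{equation}
If $F$ has frequencies below $N\in\mathcal D$, then \eqref{L1} and $N^{\frac12-\sigma}R^{\frac12}\ge1$ give
\begin{equation}\label{L1b}
\tn{e^{tL}\textstyle\int_0^tF}\lessapprox N^{\frac12-\sigma}R^{\frac12}\|F\|_{L^1X_R}.
\end{equation}

\begin{lemma}\label{blocks}
Let $N\in\mathcal D$ and $\tau\in\R$, and let $m$ be a fixed multiplier of order $2$. Then
\begin{align}
R^{\frac12}\|V_{(N)}\|_{L^2(J;Y)}+\|V_{(N)}\|_{L^1([0,2R];Y)}&\lessapprox\delta_1N^{\sigma-1},\label{a}\\
A_N:=|f_N(0)|_{X_R}+\|\partial_tf_N\|_{L^1([0,2R];X_R)}&\lessapprox\delta_1N^\theta,\label{b}\\
\|\partial_tf_N\|_{L^2(J;X_R)}&\lessapprox\delta_1N^\theta R^{-\frac12},\label{c}
\end{align}
and, uniformly in $\tau$,
\begin{equation}\label{e}
\bigl\||x|^{-\frac12}m(D)e^{\tau L}V_{(N)}\bigr\|_{L^2(J;X)}+N^{-\frac12}\|m(D)e^{\tau L}V_{(N)}\|_{L^2(J;Y)}\lessapprox\delta_1N^\theta .
\end{equation}
Moreover,
\begin{equation}\label{d}
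\|P_{\le K}\mathcal C\|_{L^1(J;X_R)}\lessapprox\delta_1^3R^{-\frac{1+\sigma}2}.
\end{equation}
\end{lemma}
\begin{proof}
For $N>1/R$, \eqref{a} follows from $\tn V\le\delta_1$. For $N=1/R$ it follows from $|V_{(N)}|_Y\lessapprox\delta_1/R$, which is a consequence of \eqref{mult} and \eqref{en}.

We turn to \eqref{b}. Splitting $g$ at $|x|=1$ and using $\theta<1$, we see that $|\la x\ra^\theta P_{\le1}g|_2\lesssim||x|^\theta g|_2$. Since $\varpi_R\le\la Nx\ra^\theta$, scaling gives $|f_N(0)|_{X_R}\lesssim\delta_1N^\theta$.

The two-dimensional inequality $|g|_\infty^2\lesssim|g|_2|\nabla g|_\infty$, together with \eqref{cub}, \eqref{en} and \eqref{neg}, gives on $[0,2R]$
\begin{equation}\label{CR}
|\Delta_N(\mathcal C+\mathcal R)|_{X_R}\lessapprox\delta_1^2N(\Gamma+R^{-4}).
\end{equation}
Let $A=\delta_1^{-1}\max_{\mathcal D}N^{-\theta}A_N$, which is finite. By \eqref{group} and \eqref{en}, on $[0,2R]$,
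$$
|V_{(N_1)}|_{X_R}\lessapprox\delta_1\min(1,AN_1^\theta)\le\delta_1A^{\frac1{2\theta}}N_2^{\frac12}.
$$
Using \eqref{Q1}, \eqref{a} and $NN_2^{\sigma-\frac12}\lesssim N^\theta$, we deduce that $g=\Delta_NQ(V_{(N_1)},V_{(N_2)})$ satisfies
$$
\|g\|_{L^1([0,2R];X_R)}+R^{\frac12}\|g\|_{L^2(J;X_R)}\lessapprox\delta_1^2A^{\frac1{2\theta}}N^\theta .
$$
Inserting this and \eqref{CR} in \eqref{dec}, and using \eqref{Gam}, we obtain $A\lessapprox1+A^{\frac1{2\theta}}$. As $2\theta>1$, this forces $A\lessapprox1$, which is \eqref{b}. The same bounds then give \eqref{c}.

Estimate \eqref{e} follows from Proposition \ref{kss}, \eqref{b} and Minkowski's inequality, since
$$
e^{\tau L}V_{(N)}(t)=e^{(t+\tau)L}\Bigl(f_N(0)+\int_0^t\partial_tf_N\Bigr).
$$
Finally, \eqref{a} and \eqref{e} give
$$
\|V_{(N)}\|_{L^2(J;Y)}\lessapprox\delta_1\min\bigl(N^{1+\sigma},N^{\sigma-1}R^{-\frac12}\bigr)\le\delta_1R^{-\frac{1+\sigma}4}.
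$$
We insert this in \eqref{UV} with $j=5$. The frequencies $N\le1/R$ contribute $O(\delta_1R^{-1/2})$ by Bernstein's inequality, and so do the frequencies $N>K$ because $\tn V_k\le\delta_1$. Thus $\|U\|_{L^2(J;W^{6,\infty})}\lessapprox\delta_1R^{-(1+\sigma)/4}$, and \eqref{d} follows from \eqref{cub}.
\end{proof}

\subsection{The quadratic interactions}
\begin{lemma}\label{quad}
Let $N,N_1,N_2\in\mathcal D$ with $N_1\le N_2$ and $N\le8N_2$. Set $N_0=\min(N,N_1)$ and
$$
W(t)=\int_0^te^{(t-t')L}\chi_R(t')\,\Delta_NQ(V_{(N_1)},V_{(N_2)})(t')\,dt' .
$$
Then, with an absolute constant $C$,
\begin{equation}\label{W}
\tn W\lessapprox\delta_1^2\min\bigl(N_0^\sigma,\ N_0^{-C}R^{-\frac12}\bigr).
\end{equation}
\end{lemma}
\begin{proof}
We separate the fast and the slow time dependence by setting
$$
G(a,t)=\chi_R(t)\,e^{-aL}\Delta_NQ\bigl(e^{aL}f_{N_1}(t),e^{aL}f_{N_2}(t)\bigr),\qquad F(t)=G(t,t).
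$$
Then $W=e^{tL}\int_0^tF$. We write $\partial_2G$ for the derivative in the second variable. By \eqref{Q1}, \eqref{a} and \eqref{b},
\begin{equation}\label{F1}
\|F\|_{L^2X_R}\lessapprox\delta_1^2NN_1^\theta N_2^{\sigma-1}R^{-\frac12}.
\end{equation}
We claim that for $|\tau|\le R$
\begin{equation}\label{F2}
R^{-\frac12}\|F\|_{L^2X_R}+\|(\partial_2G)(t+\tau,t)\|_{L^1_tX_R}\lessapprox\delta_1^2NN_0^{\frac12}(N_1N_2)^\theta R^{-\frac12}.
\end{equation}
Indeed, $(\partial_2G)(t+\tau,t)$ is a sum of three terms. In each of them one argument of $Q$ is $e^{\tau L}V_{(N_i)}$, which obeys \eqref{e}. The other one is $e^{(t+\tau)L}$ applied to $\chi_R\partial_tf_{N_j}$ or to $\chi_R'f_{N_j}$, where $\{i,j\}=\{1,2\}$. By \eqref{b}, \eqref{c} and \eqref{group}, its $L^2X_R$ norm is $\lessapprox\delta_1N_j^\theta R^{-1/2}$. We apply Proposition \ref{bil} to each product in \eqref{Q}, and $m_0$ provides the factor $N$. For $F$ we argue in the same way, with the second argument in $L^\infty X_R$. This proves \eqref{F2}.

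Now set
$$
M=\frac{NN_1N_2}{2000\,K^3R^\kappa},\qquad H=\delta_1^2N_0^{\frac12}(N_1N_2)^{\sigma-\frac12}R^{-\frac12}.
$$
Then $M\le\frac1{2000}$ and $M^{-1}\lessapprox N_0^{-3}$. The right-hand side of \eqref{F2} is $\lessapprox MH$. Since $N\le8N_2$ and $N_0\le N_1$,
\begin{equation}\label{HH}
N^{\frac12-\sigma}R^{\frac12}H\lesssim\delta_1^2N_0^\sigma .
\end{equation}

\noindent$\bullet$ {\it The case $MR\le4$.} Here $\|F\|_{L^1X_R}\lesssim M^{-1}R^{-1/2}\|F\|_{L^2X_R}\lessapprox H$. By \eqref{L1b} and \eqref{HH}, $\tn W\lessapprox\delta_1^2N_0^\sigma$. Since $N_0^3\lessapprox1/R$ in this case, \eqref{W} follows.

From now on $MR>4$. Then $R>4$, and none of $N,N_1,N_2$ equals $1/R$. Let $\varphi\ge0$ be smooth and supported in $[0,1]$, with integral $1$. Set
$$
\varphi_M(\tau)=M\varphi(M\tau),\qquad\Theta_M(\tau)=\mathbf 1_{\tau\ge0}\int_\tau^\infty\varphi_M .
$$
Both functions are supported in $[0,1/M]$. We extend $F$ by zero outside $[0,t_*]$. On $[0,t_*]$ we then have
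$$
W=W^\flat+W^\sharp,\qquad W^\flat=e^{tL}\int_0^t\varphi_M*F,\qquad W^\sharp=e^{tL}(\Theta_M*F),
$$
where the convolutions are taken in time.

\noindent$\bullet$ {\it Estimate of $W^\flat$.} We write $\varphi_M*F=F_1-F_2$, where
$$
F_1(t)=\int\varphi_M(\tau)G(t-\tau,t)\,d\tau,\quad F_2(t)=\int\varphi_M(\tau)\int_0^\tau(\partial_2G)(t-\tau,t-\tau')\,d\tau'd\tau .
$$
By \eqref{res}, for fixed $t$ the function $a\mapsto G(a,t)$ is a superposition of exponentials $e^{ia\Phi}$ with $|\Phi|\ge R^\kappa M$. So $F_1$ is unchanged if $\varphi$ is replaced by the function $\psi$ whose Fourier transform is $(1-\eta(4R^{-\kappa}\,\cdot\,))\hat\varphi$. As $\hat\varphi$ is in the Schwartz class, $\int\la\tau\ra^2|\psi|\,d\tau\lesssim R^{-10}$. Also $|G(a,t)|_{X_R}\lessapprox\delta_1^2\la a/R\ra^2$ by \eqref{Q1}, \eqref{mult} and \eqref{group}. Hence $\|F_1\|_{L^1X_R}\lessapprox\delta_1^2R^{-9}$, and by \eqref{L1b} the contribution of $F_1$ satisfies \eqref{W}.

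Next,
$$
\|F_2\|_{L^1X_R}\le M^{-1}\sup_{|\tau|\le1/M}\|(\partial_2G)(t+\tau,t)\|_{L^1_tX_R}.
$$
By \eqref{F2} this is $\lessapprox H$. To get a second bound, note that \eqref{group} and \eqref{a} give, for $|\tau|\le1/M$,
$$
\|e^{\tau L}V_{(N_i)}\|_{L^2(J;Y)}\lessapprox\delta_1N_0^{-C}R^{-\frac12}.
$$
We repeat the proof of \eqref{F2} with this inequality and \eqref{Q1} in place of \eqref{e} and Proposition \ref{bil}. This yields $\|F_2\|_{L^1X_R}\lessapprox\delta_1^2N_0^{-C}R^{-1}$. In view of \eqref{L1b} and \eqref{HH}, $W^\flat$ satisfies \eqref{W}.

\noindent$\bullet$ {\it Estimate of $W^\sharp$.} This function vanishes for $t\notin[R/2,3R]$, so
\begin{equation}\label{sharp}
\tn{W^\sharp}\lesssim\|W^\sharp\|_{L^\infty L^2}+N^{1-\sigma}R^{\frac12}\|W^\sharp\|_{L^2Y}.
\end{equation}
We have $\|\Theta_M\|_{L^2}\le M^{-1/2}\lessapprox\min(R^{1/2},N_0^{-3/2})$, and \eqref{F1} implies $\|F\|_{L^2X}\lessapprox\delta_1^2N_0^\sigma R^{-1/2}$. Hence the first term in \eqref{sharp} satisfies \eqref{W}.

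For the second term we use the Fourier transform in time:
$$
W^\sharp(t)=\frac1{2\pi}\int e^{it\gamma}\,\hat\Theta_M(\gamma)\,e^{tL}\hat F(\gamma)\,d\gamma .
$$
Proposition \ref{kss}, the Cauchy-Schwarz inequality in $\gamma$ and Plancherel's theorem give $\|W^\sharp\|_{L^2Y}\lessapprox N^{1/2}M^{-1/2}\|F\|_{L^2X}$. Therefore, by \eqref{F1},
$$
N^{1-\sigma}R^{\frac12}\|W^\sharp\|_{L^2Y}\lessapprox\delta_1^2N^{2-\sigma}N_1^\sigma N_2^{\sigma-\frac32}\lesssim\delta_1^2N^{\frac12}N_1^\sigma\lessapprox\delta_1^2N_0^\sigma .
$$
On the other hand,
$$
W^\sharp(t)=\int\Theta_M(\tau)\,e^{\tau L}\bigl[\chi_R\Delta_NQ(V_{(N_1)},V_{(N_2)})\bigr](t-\tau)\,d\tau ,
$$
so that \eqref{group} and \eqref{Q1} give
$$
\|W^\sharp\|_{L^2Y}\lessapprox N_0^{-C}\|V_{(N_1)}\|_{L^\infty(I_R;Y)}\|V_{(N_2)}\|_{L^2(I_R;Y)}.
$$
For $t\in I_R$ we apply the Sobolev inequality on $[t-1,t]\subset J$. Since $\partial_tV_{(N_1)}=LV_{(N_1)}+e^{tL}\partial_tf_{N_1}$, estimates \eqref{mult}, \eqref{a} and \eqref{c} yield $\|V_{(N_1)}\|_{L^\infty(I_R;Y)}\lessapprox\delta_1N_0^{-1}R^{-1/2}$. Thus $\|W^\sharp\|_{L^2Y}\lessapprox\delta_1^2N_0^{-C}R^{-1}$, and the second term in \eqref{sharp} satisfies \eqref{W} too.
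\end{proof}

\subsection{End of the proof of Proposition \ref{boot}}
The minimum in \eqref{W} is at most $R^{-\sigma/(2\sigma+2C)}$, and there are $O(\log^3(2R))$ triples $(N,N_1,N_2)$. By \eqref{L1b}, \eqref{d} and \eqref{neg}, the contribution of $P_{\le K}(\mathcal C+\mathcal R)$ to $\tn{V^R}$ is $\lessapprox\delta_1^2R^{-\sigma/2}$. The part $P_{>K}V^R$ is bounded in \eqref{neg}. None of these exponents depends on $\kappa$. We can thus fix $\kappa$, and then $n$, in such a way that for some $\nu=\nu(\sigma)>0$
\begin{equation}\label{low}
\tn{V^R}\lesssim\delta_1^2R^{-2\nu}.
\end{equation}

It remains to bound the two other terms of $\tn{V^R}_k$. For the frequencies $N\le R^{\nu/(k+7)}$, \eqref{low} gives the bound $\delta_1^2R^{-\nu}$. For larger $N$ we choose $s$ so large that the right-hand side of \eqref{H2} is at most $\delta_1^2R^{-2\nu}N^{-2k-14}$. This controls the $H^{k+6}$ norm. Combined with \eqref{low} and the last inequality in \eqref{alg}, it also gives
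$$
N^{1-\sigma}T^{\frac12}\|P_NV^R\|_{L^2(I_T;L^\infty)}\lesssim\delta_1^2R^{-2\nu}N^{-k-7}.
$$
The proposition is proved.\qed

\subsection{Proof of Theorem \ref{main}}
Proposition \ref{disp} with $R=1$ gives $\tn{e^{tL}V(0)}_k\lesssim|V(0)|_{X_1^{k+13}}\lesssim\delta$. By \eqref{duh} and Proposition \ref{boot}, there is $C_1\ge1$, independent of $t_*$, such that for $\delta\le\delta_1\le\delta_*$
$$
\tn V_k\le\delta_1\quad\Longrightarrow\quad\tn V_k\le C_1(\delta+\delta_1^2).
$$
We take $\delta_1=4C_1\delta$. If $\delta_0$ is small, the conclusion implies $\tn V_k\le\delta_1/2$, and then $|U|_{W^{k+1,\infty}}\le\frac14$ by Lemma \ref{recover}.

Since $U$ remains in the Schwartz class, $\tn V_k$ is a continuous function of $t_*$. For small $t_*$, both $\tn V_k\le\delta_1$ and \eqref{half} hold. Hence they hold as long as the solution exists, and by Proposition \ref{energy} the solution is global. Estimate \eqref{decay} follows from Lemma \ref{recover} and \eqref{Gam}. Uniqueness is part of the local theory.\qed

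\section{Asymptotic behavior of the global solutions}
We prove Theorem \ref{asympt}. Let $e_0=\eps\ell|U_0|_{Z^s}$, computed with the original data, so that $\delta\sim e_0\ell^\theta$. We work in the variables of Subsection \ref{scal}, in which $|U(0)|_{H^s}\lesssim e_0$.

\noindent$\bullet$ {\it Scattering.} The function $e^{-tL}V^R(t)$ is constant for $t\ge2R$, and its $H^3$ norm is $O(\delta^2R^{-\nu})$ at all times. By \eqref{duh} there is $V^+\in H^3$ such that
$$
|V(t)-e^{tL}V^+|_{H^3}\lesssim\delta^2\la t\ra^{-\nu}.
$$
By stationary phase and density, $e^{tL}V^+\to0$ in $W^{1,\infty}$. So $|\zeta(t)|_{W^{1,\infty}}\to0$, and $|q(t)|_2\to0$ by \eqref{cub}.

Set $\mathcal S(V_1,V_2)=(V_1,\la D\ra^{-1}V_2)$. If $\curl g_2=0$, then $\mathcal Se^{tL}g$ solves \eqref{lin}. By \eqref{uV}, $U^+=\mathcal Se^{tL}V^+$ has the required property.

\noindent$\bullet$ {\it Proof of \eqref{close}.} Distributing the outer derivative in \eqref{eqV}, we get $|\mathcal N|_{H^1}\lesssim\Gamma|U|_{H^4}$. Proposition \ref{energy} with $\varpi=1$ gives $|U(t)|_{H^4}\lesssim e_0\la t\ra^{C\delta}$. In \eqref{duh} we use these two bounds for $R\le R_0$, and Proposition \ref{boot} for $R>R_0$. With $R_0\sim\ell^{1/\nu}$ and $\delta_0$ small, we obtain for all $t\ge0$
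$$
|V(t)-e^{tL}V(0)|_{H^1}\lesssim\delta e_0R_0^{C\delta}\log(2R_0)+\delta^2R_0^{-\nu}\lesssim\delta e_0\ell^\sigma .
$$
In particular $|V(t)|_{H^1}\lesssim e_0\ell^\sigma$, and \eqref{cub} gives $|q(t)|_2\lesssim\delta e_0\ell^\sigma$. By \eqref{uV},
$$
|U(t)-\mathcal Se^{tL}V(0)|_2\lesssim\delta e_0\ell^\sigma .
$$
The difference $\mathcal Se^{tL}V(0)-U^{\rm lin}$ solves \eqref{lin} with data $(0,\Pi q(0))$. System \eqref{lin} conserves $|\zeta|_2^2+|u|_2^2+|\nabla\cdot u|_2^2$, and $\nabla\cdot\Pi=\la D\ra^{-2}\nabla\cdot\,$. So this difference is $O(|q(0)|_2)$ in $L^2$. We conclude that $|U(t)-U^{\rm lin}(t)|_2\lesssim\delta e_0\ell^\sigma$.

Returning to the original variables divides $L^2$ norms by $\eps\ell$. The bound becomes $\delta\ell^\sigma|U_0|_{Z^s}$, which is \eqref{close}.\qed

\section{Appendix}
\subsection{Proof of Proposition \ref{bil}}
The bound with the factor $N_1^{1/2}$ is \eqref{alg}.

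Integrating $\partial_\rho|\phi|^2$ from $\rho$ to $\infty$ gives $\rho\,|\phi(\rho,\cdot)|_{L^2(S^1)}^2\le2|\phi|_2|\nabla\phi|_2$. If $g$ has frequencies below $N'\ge1/R$, then $|\nabla(\varpi_R^{\pm1}g)|_2\lesssim N'|\varpi_R^{\pm1}g|_2$. Therefore
\begin{equation}\label{trace}
\bigl||x|^{\frac12}\varpi_R^{\pm1}g\bigr|_{Y_0}\lesssim(N')^{\frac12}|\varpi_R^{\pm1}g|_2 .
\end{equation}
Applying this to $g$ and $\Omega g$ with $N'=N_2$, we get
$$
|fg|_{X_R}\lesssim\bigl||x|^{-\frac12}f\bigr|_X\bigl||x|^{\frac12}\varpi_Rg\bigr|_Y\lesssim N_2^{\frac12}\bigl||x|^{-\frac12}f\bigr|_X|g|_{X_R}.
$$
Finally, \eqref{trace} with the weight $\varpi_R^{-1}$ gives by duality
$$
|\varpi_RP\phi|_2\lesssim N^{\frac12}\int_0^\infty\varpi_R\,|\phi(\rho,\cdot)|_{L^2(S^1)}\,\rho^{\frac12}\,d\rho .
$$
We take $\phi=fg$ and $\phi=\Omega(fg)$. The algebra property of $H^1(S^1)$ and the Cauchy-Schwarz inequality in $\rho$ give the bound with the factor $N^{1/2}$.\qed

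\subsection{Proof of Proposition \ref{kss}}
Let $\phi=e^{\pm it\Lambda}g$. Suppose first that $\hat g$ is supported in $\{\xi_1\ge|\xi_2|\}$. There $\partial_{\xi_1}\Lambda(|\xi|)\gtrsim\la N\ra^{-3}$. The change of variable $\xi_1\mapsto\Lambda(|\xi|)$ and Plancherel's theorem in $(t,x_2)$ give $\sup_{x_1}\|\phi\|_{L^2_{t,x_2}}^2\lesssim\la N\ra^3|g|_2^2$. Splitting a general $\hat g$ into four such sectors, we get
$$
\int_\R\int_{\rho\le|x|\le2\rho}\frac{|\phi|^2}{|x|}\,dx\,dt\lesssim\la N\ra^3|g|_2^2\qquad\text{for all }\rho>0 .
$$
We sum over the dyadic annuli between the radii $\rho_0=T^{-1}\la N\ra^{-2}$ and $T$. For $|x|\le\rho_0$ we use $|\phi|_\infty\lesssim N|g|_2$, and for $|x|\ge T$ we use $|\phi|_2=|g|_2$. This bounds the first term. The bound on the second term follows by applying it to $g$ and $\nabla g$, since
$$
|\phi|_{Y_0}^2\le2\int_{\R^2}|\phi||\nabla\phi|\,\frac{dx}{|x|}.\eqno\qed
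$$

\subsection{Proof of Proposition \ref{disp}}
It suffices to treat $g$ supported in $\{|x|\le R\}$ with $|g|_2=1$. Indeed, the part of a general $g$ in $\{2^{j-1}R<|x|\le2^jR\}$ has norm $O(2^{-j\theta}|\varpi_Rg|_2)$, and $\sum_jj\,2^{j(\frac12-\theta)}<\infty$. By conjugation we need only consider $\phi=e^{it\Lambda}P_Ng$.

Set $c_N=\la2N\ra^{-3}$, so that $\Lambda'\ge c_N$ on $[N/2,2N]$. If $R\ge c_NT/8$, then $T\lesssim\la N\ra^3R$ and the result follows from Proposition \ref{kss}. We therefore assume $R<c_NT/8$. Then $T>8$ and $t\in[T/2,2T]$.

\noindent$\bullet$ {\it The region $|x|\le c_NT/8$.} For $y$ in the support of $g$ we have $|x-y|\le c_Nt/2$. On $[N/2,2N]$ we also have $N|\Lambda''|+N^2|\Lambda'''|\lesssim c_N$. Two integrations by parts in $|\xi|$ show that the kernel of $e^{it\Lambda}P_N$ at $x-y$ is $O(N^2(Nc_NT)^{-2})$. As $|g|_1\lesssim R$, we get $|\phi(t,x)|\lesssim\la N\ra^6RT^{-2}$, which is enough.

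In the remaining region we write $\widehat{P_Ng}=\sum_{l\in\Z}\gamma_l(r)e^{il\omega}$ in polar coordinates. Then $\phi=\sum_l\phi_l(t,\rho)e^{il\omega}$ with
$$
\phi_l(t,\rho)=\frac{i^l}{2\pi}\int_{N/2}^{2N}e^{it\Lambda(r)}J_l(\rho r)\gamma_l(r)\,r\,dr ,
$$
where $J_l$ is the Bessel function. Let $|\cdot|_*$ be the norm of $L^2(r\,dr)$. Since $|\nabla\hat g|_2+|\hat g|_\infty\lesssim R$,
\begin{equation}\label{gam}
\sum_l|\gamma_l|_*^2\lesssim1,\qquad\sum_l\Bigl(|\gamma_l'|_*^2+\frac{1+l^2}{N^2}|\gamma_l|_*^2\Bigr)\lesssim R^2 .
\end{equation}
Set $l_0=cN^2\la N\ra^{-4}T$, where $c>0$ is a small absolute constant.

\noindent$\bullet$ {\it The modes $|l|>l_0$.} By \eqref{gam} their sum has $L^2$ norm $O(NR/l_0)$. By Proposition \ref{kss} its contribution is
$$
\lesssim\la N\ra^6N^{-\frac12}\frac RT\log(2T)\lesssim\la N\ra^6N^{-\frac12}\Bigl(\frac RT\Bigr)^{\frac12}\log(2R).
$$

\noindent$\bullet$ {\it The modes $|l|\le l_0$, for $\rho\ge c_NT/8$.} As $J_{-l}=(-1)^lJ_l$, we may take $l\ge0$. If $c$ is small, then $z=\rho r\ge2l$. We apply stationary phase to $J_l(z)=\frac1{2\pi}\int_{S^1}e^{i(z\sin\omega-l\omega)}d\omega$. The critical points $\cos\omega=l/z$ are uniformly nondegenerate, and we obtain Debye's formula
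$$
J_l(z)=\sqrt{2/\pi}\,(z^2-l^2)^{-\frac14}\cos\bigl(\vartheta_l(z)-\tfrac\pi4\bigr)+O(z^{-\frac32}),
$$
uniformly for $z\ge2l$, where $\vartheta_l(z)=\sqrt{z^2-l^2}-l\arccos(l/z)$. We have
$$
\bigl|\partial_r^2[\vartheta_l(\rho r)]\bigr|\le\frac{2l^2}{\rho r^3}\lesssim c^2\,TN\la N\ra^{-5},\qquad t|\Lambda''(r)|\gtrsim TN\la N\ra^{-5}.
$$
So for $c$ small the phases $\Psi=t\Lambda(r)\pm\vartheta_l(\rho r)$ satisfy $|\Psi''|\gtrsim TN\la N\ra^{-5}$.

Let $\beta=(\rho^2r^2-l^2)^{-1/4}r\gamma_l(r)$, which is supported in $[N/2,2N]$. Adding a linear function to $\Psi$ does not change $\Psi''$. Hence Fourier inversion and van der Corput's lemma \cite[Chapter VIII]{Ste} give
$$
\bigl(TN\la N\ra^{-5}\bigr)^{\frac12}\Bigl|\int e^{i\Psi}\beta\,dr\Bigr|\lesssim|\hat\beta|_{L^1(\R)}\lesssim|\beta|_{L^2(\R)}^{\frac12}|\beta'|_{L^2(\R)}^{\frac12}.
$$
Moreover $|\beta|_{L^2(\R)}\lesssim\rho^{-1/2}|\gamma_l|_*$ and $|\beta'|_{L^2(\R)}\lesssim\rho^{-1/2}(|\gamma_l'|_*+N^{-1}|\gamma_l|_*)$. The remainder in Debye's formula contributes $O((\rho N)^{-3/2}N|\gamma_l|_*)$. Since $\rho\gtrsim\la N\ra^{-3}T$,
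$$
|\phi_l(t,\rho)|\lesssim\la N\ra^5N^{-\frac12}T^{-1}\Bigl(|\gamma_l|_*^{\frac12}\bigl(|\gamma_l'|_*+N^{-1}|\gamma_l|_*\bigr)^{\frac12}+|\gamma_l|_*\Bigr).
$$
By \eqref{gam} and the Cauchy-Schwarz inequality,
$$
\sup_{\rho\ge c_NT/8}\Bigl(\sum_{|l|\le l_0}|\phi_l(t,\rho)|^2\Bigr)^{\frac12}\lesssim\la N\ra^5N^{-\frac12}R^{\frac12}T^{-1}.
$$
Taking the $L^2(I_T)$ norm completes the proof.\qed

\end{document}
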